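# A short proof of existence for rough transport and continuity equations with bounded drift and fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nilssen's existence theorems for linear transport and continuity equations with discontinuous drift, driven by fractional Brownian motion. The starting point is that, for $H<1/2$, each of finitely many values of the process contains an independent Gaussian summand whose size depends only on the distance to the nearest other time. Averaging over these summands smooths every factor of an iterated integral at once. We use no Malliavin calculus, sewing lemma, Young integration, Besov spaces or stability theory for rough integrals.

## 1. Introduction

### 1.1 Setting

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $H<1/2$. We work on $[0,1]$; any horizon $T$ reduces to this by the scaling $(t,x)\mapsto(t/T,x/T^H)$. Let $b:[0,1]\times\mathbb R^d\to\mathbb R^d$ be bounded and Borel, and let
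$$c=\sum_j D^{\alpha_j}Q_j,\qquad |\alpha_j|\le 1,$$
be a finite sum of spatial distributional derivatives of real Borel functions $Q_j(t,x)$. We study
$$\partial_tu+b\cdot\nabla u+cu+\nabla u\cdot\dot B=0,\qquad \partial_t\mu+\operatorname{div}(b\mu)+\operatorname{div}(\mu\dot B)=0,$$
whose characteristics solve
$$\phi_t(y)=y+\int_0^tb(r,\phi_r(y))\,dr+B_t. \tag{1}$$
The following notions of solution are those of Nilssen [N].

**Local time solutions.** A *cutoff* is a bounded, even, real Borel function $\chi$ with $\int|\xi||\chi(\xi)|\,d\xi<\infty$ and $|\chi(\xi)-1|\le C|\xi|$. Examples are $1_{|\xi|\le1}$, used in [N], and $e^{-|\xi|^2/2}$. Let $\Lambda_j(t,y,z)$ be the limit as $\varepsilon\to0$ of
$$\Lambda_j^\varepsilon(t,y,z)=(2\pi)^{-d}\int_0^t\!\int_{\mathbb R^d}(i\xi)^{\alpha_j}Q_j(r,z)\,e^{-i\xi\cdot(\phi_r(y)-z)}\chi(\varepsilon\xi)\,d\xi\,dr .$$
The *local time solution* is
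$$u_t=(u_0\,e^{-A_t})\circ\phi_t^{-1}, \tag{2}$$
where
$$A_t(y)=\sum_j(-1)^{|\alpha_j|}\int_{\mathbb R^d}\Lambda_j(t,y,z)\,dz, \tag{3}$$
provided all these objects exist.

**Rough integrals.** Fix $\gamma\in(0,H)$ and put $N=\lfloor1/\gamma\rfloor$. A *lift* is a geometric $\gamma$-Hölder rough path $\mathbf B=(B^{(n)})_{n=0}^N$ over $B$. Lifts exist almost surely [NT]. We use only the property
$$\operatorname{sym}B^{(n)}_{st}=(B_t-B_s)^{\otimes n}/n!. \tag{4}$$
A path $Y=Y^{(1)}$ is *controlled*, with derivatives $Y^{(2)},\dots,Y^{(N)}$, if
$$Y_t^{(k)}=\sum_{n=k}^NY^{(n)}_sB^{(n-k)}_{st}+O\big(|t-s|^{(N+1-k)\gamma}\big),\qquad 1\le k\le N.$$
Its integral $\int Y\,d\mathbf B$ is the limit of $\sum_{[s,t]\in\pi}\sum_{n=1}^NY_s^{(n)}B^{(n)}_{st}$ as the mesh of the partition $\pi$ tends to zero.

**Weak controlled and measure solutions.** A function $u$, with $u_t\in W^{1,2}_{\rm loc}$ for all $t$, is a *weak controlled solution* if, for all $\eta\in C_c^\infty$ and all $t$,
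$$\langle u_t,\eta\rangle=\langle u_0,\eta\rangle-\int_0^t\langle b_r\cdot\nabla u_r+c_ru_r,\eta\rangle\,dr+\int_0^t\langle u_r,\nabla\eta\rangle\,d\mathbf B_r. \tag{5}$$
Here $\langle cu,\eta\rangle=\sum_j(-1)^{|\alpha_j|}\int Q_jD^{\alpha_j}(u\eta)\,dx$. A family $(\mu_t)$ of finite signed measures is a *measure solution* if, for all such $\eta$ and $t$,
$$\mu_t(\eta)=\mu_0(\eta)+\int_0^t\mu_r(b_r\cdot\nabla\eta)\,dr+\int_0^t\mu_r(\nabla\eta)\,d\mathbf B_r. \tag{6}$$
In both definitions the last integrand must be controlled.

### 1.2 The theorem

**Theorem.** *Let $d\ge1$ and $H<1/2$, and let $b$ be bounded and Borel.*

**(i) Flow.** *There is a continuous random field $\phi$ such that, for each $y$, the process $\phi(y)$ is the unique solution of (1) adapted to $B$. Almost surely every $\phi_t$ is a homeomorphism of $\mathbb R^d$, and $(t,x)\mapsto\phi_t^{-1}(x)$ is continuous.*

**(ii) Local time solutions.** *Suppose that $H<1/(d+2)$ and that each $\bar Q_j(z):=\operatorname{ess\,sup}_t|Q_j(t,z)|$ is locally integrable. For each $(t,y)$ and almost every $z$, the limit $\Lambda_j(t,y,z)$ exists in every $L^p(\Omega)$, $p<\infty$, and is independent of the cutoff. It is almost surely integrable in $z$, and (3) has a version continuous in $(t,y)$. Hence, almost surely, for every continuous $u_0$ the local time solution (2) exists and is continuous on $[0,1]\times\mathbb R^d$.*

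**(iii) Weak controlled solutions.** *Suppose that the $Q_j$ are bounded, and that either all $\alpha_j=0$ or $H<1/4$. There is a continuous random field $A$, equal to (3) if $H<1/(d+2)$, with the following property. Almost surely, for every $u_0\in C^1(\mathbb R^d)$ and every lift, (2) is a weak controlled solution, and $\sup_t\|u_t\|_{W^{1,p}(U)}<\infty$ for all balls $U$ and all $p<\infty$.*

*If all $\alpha_j=0$ and $\operatorname{div}b$ is bounded, then (5) also holds for every bounded Borel $u_0$, with $\langle b\cdot\nabla u,\eta\rangle$ read as $-\langle u,\operatorname{div}(b\eta)\rangle$.*

**(iv) Continuity equation.** *Let $\mu_0$ be a finite signed measure. Almost surely, $\mu_t=(\phi_t)_\sharp\mu_0$ is a measure solution for every lift.*

Parts (i) and (ii) contain the main theorem of [N], Theorem 6.4. That theorem assumes also that $b\in L^1_xL^\infty_t$, and its approximation hypothesis on the $Q_j$ implies $\bar Q_j\in L^1_{\rm loc}$.

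Part (iii) contains Theorems 6.6–6.8 of [N]. They treat, for small $H$ and bounded $c$, the cases of dimension one, bounded divergence and time-independent drift. For merely bounded $u_0$ the Sobolev condition can fail already at $t=0$, so the equation has to be read as in the last sentence of (iii).

Part (iv) contains Lemma 5.3 of [N], which assumes $H<1/(4d+2)$ and $b\in L^1_xL^\infty_t$.

### 1.3 Previous proofs, and what is new

The main difficulty is to construct and control the flow. There are three established routes.

1. **Malliavin calculus.** In general dimension, [N] takes the flow from Baños, Nilssen and Proske [BNP], who use a compactness criterion on Wiener space and need $H$ small in terms of $d$. It adds local time estimates based on a Gaussian permanent inequality, and a stability theory for rough integrals. Amine, Mansouri and Proske [AMP] develop this route further.

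2. **Nonlinear Young integration.** Catellier and Gubinelli [CG] and Galeati and Gubinelli [GGu] first prove space-time regularity of $\int_0^tb(r,x+B_r)\,dr$. They then build an integration and flow theory for such fields. Transport equations are treated in [Ca, GGu].

3. **Stochastic sewing**, introduced by Lê [L]. Combining it with Young equations, Galeati and Gerencsér [GGe] obtain flows of diffeomorphisms for a class of drifts that contains all bounded ones when $H<1/2$. Butkovsky, Lê and Matsuda [BLM] treat $L^q_tL^p_x$ drifts using stochastic sewing, rough paths and a John–Nirenberg inequality.

Thus (i) is known. These works also prove more about (1) than we do, including path-by-path uniqueness and results for unbounded or distributional drifts.

Our contribution is the proof, which replaces this machinery with two observations.

* The covariance matrix of $B$ at $m$ times dominates an explicit diagonal matrix, **with a constant independent of $m$** (Lemma 1). This gives the moment bounds for both the flow and the local times in a few lines.
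* The **mollification parameter can be treated as one more initial coordinate**. A single Jacobian bound and Morrey's inequality then give almost sure convergence of the mollified flows and of their inverses. The same bound gives the Sobolev estimates for $u$.

The argument also verifies the weak equation for distributional $c$, which is left open in [N, §6], when the $Q_j$ are bounded and $H<1/4$. For $d\ge2$ this covers the whole range $H<1/(d+2)$.

Several ingredients are borrowed. The representation by intervals in Lemma 1 is Takenaka's [T], and the lemma is a matrix form of strong local nondeterminism [P]. Estimating iterated integrals of $\nabla b$ by $\|b\|_\infty$ goes back to Davie [D]. Summing such estimates to bound a Jacobian is done in [MNP, R, BNP]. Lemma 3 is the change of measure of Nualart and Ouknine [NO] in moving-average form. Lemma 5 is the usual Taylor proof of a rough Itô formula, as in [N], and we apply it in the frame moving with $B$, as used in [GGu, GGe].

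### 1.4 Tools and notation

We use basic analysis, ODE theory for spatially smooth vector fields, Girsanov's theorem for Brownian motion with bounded drift, and three classical facts.

* **Mandelbrot–Van Ness representation** [MVN]. One can realise $B_t=\bar B_t+c_H\int_0^t(t-s)^{H-1/2}dW_s$, where $c_H>0$, $W$ is an $(\mathcal F_t)$-Brownian motion, and the whole path $\bar B$ is $\mathcal F_0$-measurable.
* **Kolmogorov's criterion.** If $\|\Xi_x-\Xi_{x'}\|_p\le K|x-x'|^a$ on a cube in $\mathbb R^n$ and $pa>n$, then $\Xi$ has a continuous version whose oscillation has $L^p$ norm at most $CK$.
* **Morrey's inequality.** If $U\subset\mathbb R^n$ is bounded, open and convex and $f\in C^1(U)$, then $|f(x)-f(x')|\le C\|\nabla f\|_{L^{2n}(U)}|x-x'|^{1/2}$.

Here $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and constants $C$ change from line to line. We write $\rho_\varepsilon$ for the density of $\mathcal N(0,\varepsilon^2I_d)$, and $f^\varepsilon=f*\rho_\varepsilon$ for the spatial mollification of a coefficient $f$.

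## 2. The estimates

**Lemma 1.** *Let $\beta$ be a coordinate of $B$ and let $0=s_0<s_1<\dots<s_m$. Put*
$$\delta_j=\min_{0\le i\le m,\ i\ne j}|s_i-s_j|,\qquad \sigma_j=\kappa\,\delta_j^H,\qquad \kappa=(1-2^{2H-1})^{1/2}.$$
*Then, for all $\lambda\in\mathbb R^m$,*
$$\operatorname{Var}\Big(\sum_{j=1}^m\lambda_j\beta_{s_j}\Big)\ge\sum_{j=1}^m\sigma_j^2\lambda_j^2 .$$

*Proof.* Give the set of bounded intervals $I=(v,w)\subset\mathbb R$ the measure
$$\nu(dI)=H(1-2H)(w-v)^{2H-2}\,dv\,dw.$$
For $s<t$, the intervals containing exactly one of $s,t$ have measure $2H\int_s^t(t-v)^{2H-1}dv=(t-s)^{2H}$. That is, $\int(1_I(t)-1_I(s))^2\,\nu(dI)=E(\beta_t-\beta_s)^2$. By polarisation,
$$\operatorname{Var}\Big(\sum_j\lambda_j\beta_{s_j}\Big)=\int\Big(\sum_j\lambda_j\big(1_I(s_j)-1_I(0)\big)\Big)^2\nu(dI).$$
An interval with $s_j-\delta_j<v<s_j<w<s_j+\delta_j$ contains $s_j$ and no other $s_i$. These $m$ families of intervals are therefore disjoint, and the integrand equals $\lambda_j^2$ on the $j$-th. That family has measure
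$$H(1-2H)\int_0^{\delta_j}\!\!\int_0^{\delta_j}(x+x')^{2H-2}\,dx\,dx'=\sigma_j^2.\qquad\square$$

We record two consequences. Let $s_m\le1$, let $g_j=s_j-s_{j-1}$, and let $\Sigma$ be the covariance matrix of $(\beta_{s_j})_{j=1}^m$. Then $\sigma_j\le1$ and
$$\prod_j\sigma_j\ge\kappa^m\prod_jg_j^{2H},\qquad \det\Sigma\ge\kappa^{2m}\prod_jg_j^{2H}. \tag{7}$$
The first bound holds because $\delta_j=\min(g_j,g_{j+1})\ge g_jg_{j+1}$ for $j<m$, and $\delta_m=g_m$. For the second, write $\det\Sigma=\prod_j\operatorname{Var}(\beta_{s_j}\mid\beta_{s_1},\dots,\beta_{s_{j-1}})$. Lemma 1, applied to the first $j$ times with $\lambda_j=1$, bounds the $j$-th factor below by $\kappa^2g_j^{2H}$.

We consider two types of bounded real Borel functions $f(t,x)$. Each has an order $\ell\ge0$, a size $K$ and an exponent $a$.

* **Type I:** $f=\sum_{|\alpha|\le\ell}D^\alpha h_\alpha$ with $|h_\alpha|\le K$. Put $a=1-2\ell H$.
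* **Type II:** $f(t,x)=\int e^{-i\xi\cdot x}h(t,\xi)\,d\xi$ with $h(t,\cdot)\in L^1$ and $|h(t,\xi)|\le K(1+|\xi|)^\ell$. Put $a=1-(d+2\ell)H$.

No estimate below depends on $\sup|f|$.

**Lemma 2.** *Let $f_1,\dots,f_n$ have the same type, order $\ell$ and size $K$, with $a>0$. There is $C=C(d,H,\ell)$ such that, for even $p\ge2$, $0\le s<t\le1$ and $y\in\mathbb R^d$,*
$$\Big\|\int_{s<r_1<\dots<r_n<t}\ \prod_{j=1}^nf_j(r_j,y+B_{r_j})\,dr\Big\|_p\le\frac{\big(CpK(t-s)^a\big)^n}{\Gamma(npa+1)^{1/p}} .$$

*Proof.* We first show that, for any $m$ such functions and $0<s_1<\dots<s_m\le1$,
$$\Big|E\prod_{j=1}^mf_j(s_j,y+B_{s_j})\Big|\le(CK)^m\prod_{j=1}^mg_j^{a-1}. \tag{8}$$

*Type I.* By Lemma 1, $\Sigma-\operatorname{diag}(\sigma_j^2)$ is a covariance matrix. Hence $(B_{s_j})_j$ has the law of $(U_j+\sigma_jZ_j)_j$, where $Z_1,\dots,Z_m$ are independent standard Gaussian vectors, independent of $U$. Integrating out the $Z_j$ gives
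$$E\prod_jf_j(s_j,y+B_{s_j})=E\prod_jf_j^{\sigma_j}(s_j,y+U_j).$$
Putting the derivatives on the Gaussian kernel gives $|f_j^{\sigma_j}|\le CK\sigma_j^{-\ell}$. Now (7) yields (8).

*Type II.* Put $q(\xi)=\operatorname{Var}(\sum_j\xi_j\cdot B_{s_j})$. The left side of (8) is at most $K^m\int\prod_j(1+|\xi_j|)^\ell e^{-q(\xi)/2}d\xi$. Since $q(\xi)\ge\sum_j\sigma_j^2|\xi_j|^2$, we have
$$\prod_j(1+|\xi_j|)^\ell\, e^{-q(\xi)/4}\le C^m\prod_j\sigma_j^{-\ell}.$$
Also $\int e^{-q(\xi)/4}d\xi=(4\pi)^{md/2}(\det\Sigma)^{-d/2}$. Again (7) yields (8).

Now write the $p$-th power of the iterated integral as an integral over $m=np$ times, and split it according to their order. There are $m!/(n!)^p\le p^m$ possible orders. For each, apply (8), replace $g_1$ by the smaller number $s_1-s$, and use Dirichlet's integral
$$\int_{s<s_1<\dots<s_m<t}(s_1-s)^{a-1}\prod_{j=2}^m(s_j-s_{j-1})^{a-1}\,ds_1\cdots ds_m=\frac{\Gamma(a)^m(t-s)^{ma}}{\Gamma(ma+1)} .$$
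Taking $p$-th roots finishes the proof. $\square$

Call a process $X=y+B+V$ *$L$-admissible* if $V$ is adapted to $B$, $V_0=0$, and $V$ has $L$-Lipschitz paths.

**Lemma 3.** *If $X$ is $L$-admissible, then for every Borel functional $F$ on path space and every $p\ge1$,*
$$\|F(X)\|_p\le C(H,L)\,\|F(y+B)\|_{2p}.$$
*In particular, $X_t$ has a density for every $t>0$.*

*Proof.* Since $V$ is a nonanticipating function of $B$, we may use the Mandelbrot–Van Ness representation. The adapted process
$$\vartheta_s=\frac{\cos\pi H}{\pi c_H}\int_0^s(s-r)^{-H-1/2}\,\dot V_r\,dr$$
is bounded by a constant $C(H,L)$, because $H<1/2$. The Beta integral $\int_r^t(t-s)^{H-1/2}(s-r)^{-H-1/2}ds=\pi/\cos\pi H$ gives
$$V_t=c_H\int_0^t(t-s)^{H-1/2}\vartheta_s\,ds.$$
Let $\mathcal E=\exp(-\int_0^1\vartheta\cdot dW-\frac12\int_0^1|\vartheta|^2ds)$. Under $\mathcal E\,dP$, the process $W+\int_0^\cdot\vartheta\,ds$ is an $(\mathcal F_t)$-Brownian motion and the law of $\bar B$ is unchanged. So under this measure $X$ has the law that $y+B$ has under $P$. By Cauchy–Schwarz,
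$$E|F(X)|^p\le\big(E|F(y+B)|^{2p}\big)^{1/2}(E\,\mathcal E^{-1})^{1/2}.$$
Finally, $E\,\mathcal E^{-1}\le\exp\|\vartheta\|_\infty^2$. $\square$

**Lemma 4.** *Let $M(t,x)$ be a $k\times k$ matrix whose entries have type I, order $\ell<1/(2H)$ and size $K$. Let $X$ be $L$-admissible, and let $J_t=I+\int_0^tM(r,X_r)J_r\,dr$. Then for all $p<\infty$,*
$$\Big\|\sup_{t\le1}\big(|J_t|+|J_t^{-1}|\big)\Big\|_p\le C(d,H,k,\ell,K,L,p).$$

*Proof.* By Lemma 3 we may assume $X=y+B$. Write $M_r=M(r,X_r)$. Picard iteration gives
$$J_tJ_s^{-1}-I=\sum_{n\ge1}\int_{s<r_1<\dots<r_n<t}M_{r_n}\cdots M_{r_1}\,dr.$$
The same formula holds for $J_sJ_t^{-1}-I$, with integrand $(-1)^nM_{r_1}\cdots M_{r_n}$. Each entry of the $n$-th term is a sum of $k^{n-1}$ integrals covered by Lemma 2. Since $\Gamma(npa+1)^{1/p}$ grows faster than any exponential in $n$,
$$\|J_tJ_s^{-1}-I\|_p+\|J_sJ_t^{-1}-I\|_p\le C_p(t-s)^a .$$
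Taking $s=0$ bounds all moments of $J_t^{\pm1}$. Next,
$$J_t-J_s=(J_tJ_s^{-1}-I)J_s,\qquad J_t^{-1}-J_s^{-1}=J_s^{-1}(J_sJ_t^{-1}-I).$$
By Cauchy–Schwarz, both increments have $L^p$ norm at most $C_p(t-s)^a$. Apply Kolmogorov's criterion with $p>1/a$. $\square$

## 3. The flow: proof of (i)

We construct the field $A$ of part (iii) at the same time. So assume in this section that the $Q_j$ are bounded and that, for some $\ell\in\{1,2\}$,
$$|\alpha_j|\le\ell-1\ \text{ for all }j,\qquad H<1/(2\ell).$$
This is the hypothesis of (iii). For (i) alone, take $c=0$ and $\ell=1$.

For $0<\varepsilon<1$, let $\phi^\varepsilon$ solve (1) with drift $b^\varepsilon$. Put
$$A_t^\varepsilon(y)=\int_0^tc^\varepsilon(r,\phi_r^\varepsilon(y))\,dr,\qquad R_0=\|b\|_\infty+\sup_t|B_t|.$$
Each process $\phi^\varepsilon(y)$ is $\|b\|_\infty$-admissible, and $|\phi^\varepsilon_t(y)-y|\le R_0$.

**Step 1: the Jacobian.** Consider the diffeomorphisms
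$$\Phi_t(\varepsilon,y,w)=\big(\varepsilon,\ \phi_t^\varepsilon(y),\ w+A_t^\varepsilon(y)\big)$$
of $(0,1)\times\mathbb R^d\times\mathbb R$. The Jacobian matrix $J_t=\nabla\Phi_t$ does not depend on $w$. It solves $J_t=I+\int_0^tM^\varepsilon(r,\phi^\varepsilon_r(y))J_r\,dr$, where
$$M^\varepsilon=\begin{pmatrix}0&0&0\\ \partial_\varepsilon b^\varepsilon&\nabla b^\varepsilon&0\\ \partial_\varepsilon c^\varepsilon&\nabla c^\varepsilon&0\end{pmatrix}.$$
For bounded $h$, the heat equation gives
$$\partial_\varepsilon h^\varepsilon=\operatorname{div}(\varepsilon\nabla h^\varepsilon),\qquad\text{and}\qquad |h^\varepsilon|+|\varepsilon\nabla h^\varepsilon|\le C\|h\|_\infty. \tag{9}$$
So a derivative in $\varepsilon$ costs no more than a derivative in space: all entries of $M^\varepsilon$ have type I, order $\ell$ and a size independent of $\varepsilon$. Put $S(\varepsilon,y)=\sup_t(|J_t|+|J_t^{-1}|)\ge1$, using operator norms. Lemma 4 gives
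$$\sup_{\varepsilon,y}E\,S(\varepsilon,y)^p<\infty\qquad\text{for all }p<\infty. \tag{10}$$
By Fubini's theorem and Fatou's lemma, there is an event $\Omega_0$ of probability one on which, for all finite $p$ and $R$,
$$\int_0^1\!\!\int_{|y|<R}S(\varepsilon,y)^p\,dy\,d\varepsilon<\infty,\qquad \liminf_{n\to\infty}\int_{|y|<R}S(1/n,y)^p\,dy<\infty. \tag{11}$$

**Step 2: convergence.** Fix $\omega\in\Omega_0$. For all $t$ and $\varepsilon$,
$$\int_{|x|<R}\big|\nabla(\Phi_t^{\pm1})(\varepsilon,x,0)\big|^p\,dx\le\int_{|y|<R+R_0}S(\varepsilon,y)^{p+d}\,dy. \tag{12}$$
For $\Phi_t$ this is immediate. For $\Phi_t^{-1}$, substitute $x=\phi_t^\varepsilon(y)$: the integrand becomes $|J_t^{-1}|^p$, and $|\det\nabla\phi_t^\varepsilon|\le S^d$.

Integrate (12) in $\varepsilon$ with $p=2(d+1)$, and apply Morrey's inequality on $(0,1)\times\{|x|<R\}$. By (11),
$$\sup_{t\le1,\ |x|<R}\big|\Phi_t^{\pm1}(\varepsilon,x,0)-\Phi_t^{\pm1}(\varepsilon',x,0)\big|\le C(\omega,R)\,|\varepsilon-\varepsilon'|^{1/2}.$$
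Hence $\phi_t^\varepsilon(x)$, $(\phi_t^\varepsilon)^{-1}(x)$ and $A_t^\varepsilon(x)$ converge locally uniformly in $(t,x)$ as $\varepsilon\to0$. Their limits $\phi$, $\psi$ and $A$ are continuous, and $\phi_t\circ\psi_t=\psi_t\circ\phi_t=\mathrm{id}$.

Each process $\phi(y)$ is admissible. Integrating (10) along a segment and using Fatou's lemma gives
$$\sup_t\|\phi_t(y)-\phi_t(y')\|_p\le C_p|y-y'|. \tag{13}$$

**Step 3: the limit solves (1).** Let $f$ be $c$ or a component of $b$, and let $\varepsilon'<\varepsilon$. Integrating (9) shows that $f^{\varepsilon'}-f^\varepsilon$ has type I, order $\ell$ and size $C\varepsilon$. By Lemma 2 with $n=1$ and Lemma 3,
$$\Big\|\int_0^t(f^{\varepsilon'}-f^\varepsilon)(r,\phi_r^{\varepsilon'}(y))\,dr\Big\|_2\le C\varepsilon .$$
Let $\varepsilon'\to0$. By Fatou's lemma,
$$\Big\|\phi_t(y)-y-B_t-\int_0^tb^\varepsilon(r,\phi_r(y))\,dr\Big\|_2+\Big\|A_t(y)-\int_0^tc^\varepsilon(r,\phi_r(y))\,dr\Big\|_2\le C\varepsilon. \tag{14}$$
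For each $r>0$, we have $b^\varepsilon(r,\cdot)\to b(r,\cdot)$ boundedly and almost everywhere, and $\phi_r(y)$ has a density. Dominated convergence gives (1) almost surely for each $t$, and then for all $t$ by continuity.

**Step 4: uniqueness.** Let $X$ be any adapted solution started at $y$, and put $e_r=(b-b^\varepsilon)(r,X_r)$. For $0\le\lambda\le1$, solve
$$X_t^\lambda=y+\int_0^t\big(b^\varepsilon(r,X_r^\lambda)+\lambda e_r\big)dr+B_t.$$
These processes are $3\|b\|_\infty$-admissible, with $X^0=\phi^\varepsilon(y)$ and $X^1=X$. Moreover $\partial_\lambda X_t^\lambda=J_t\int_0^tJ_r^{-1}e_r\,dr$, where $J$ is now the matrix of Lemma 4 for $\nabla b^\varepsilon$ and $X^\lambda$. Therefore
$$E|X_t-\phi_t^\varepsilon(y)|\le C\Big\|\int_0^1|e_r|\,dr\Big\|_2 .$$
The right side tends to zero with $\varepsilon$, because $X_r$ has a density. Hence $X=\phi(y)$ almost surely. $\square$

## 4. Local time solutions: proof of (ii)

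By linearity we treat a single term $c=D^\alpha Q$. Setting $Q(t,z)=0$ where $|Q(t,z)|>\bar Q(z)$ does not change $\Lambda^\varepsilon$, so assume $|Q|\le\bar Q$. Since $H<1/(d+2)$, we can choose $\theta\in(0,1)$ with $(d+2+2\theta)H<1$.

**Existence of $\Lambda$.** Fix $z$ with $\bar Q(z)<\infty$. Then $\Lambda^\varepsilon(t,y,z)=\int_0^tf(r,\phi_r(y))\,dr$, where $f$ has type II, order $1+\theta$ and size $C\bar Q(z)$.

Every cutoff satisfies $|\chi(\varepsilon\xi)-1|\le C\varepsilon^\theta|\xi|^\theta$. So the difference of two such functions $f$, with parameters $\varepsilon'\le\varepsilon$ and possibly different cutoffs, has the same type and order, and size $C\bar Q(z)\varepsilon^\theta$.

By Lemma 2 with $n=1$ and Lemma 3, $\Lambda^\varepsilon$ is Cauchy in every $L^p(\Omega)$. Its limit is independent of the cutoff, and uniformly in $(t,y)$,
$$\|\Lambda(t,y,z)\|_p\le C_p\bar Q(z),\qquad\|(\Lambda-\Lambda^\varepsilon)(t,y,z)\|_p\le C_p\bar Q(z)\,\varepsilon^\theta. \tag{15}$$

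From now on use the Gaussian cutoff, for which
$$\Lambda^\varepsilon(t,y,z)=\int_0^tQ(r,z)\,(D^\alpha\rho_\varepsilon)(z-\phi_r(y))\,dr. \tag{16}$$
By (15), the limit along $\varepsilon=2^{-n}$ exists almost surely. Define $\Lambda$ as this limit where it exists, and as zero elsewhere. This version is jointly measurable, and by (16) it vanishes for $|z-y|>R_0$.

**Continuity when $\bar Q\in L^1$.** By (15), $\Lambda$ is almost surely integrable in $z$. Define $A$ by (3). Integrating (16) gives
$$(-1)^{|\alpha|}\int\Lambda^\varepsilon(t,y,z)\,dz=\int_0^tc^\varepsilon(r,\phi_r(y))\,dr.$$
So (15) and Minkowski's inequality yield
$$\Big\|A_t(y)-\int_0^tc^\varepsilon(r,\phi_r(y))\,dr\Big\|_p\le C_p\,\varepsilon^\theta. \tag{17}$$
We also have $|c^\varepsilon|+|\nabla c^\varepsilon|\le C\|\bar Q\|_{L^1}\varepsilon^{-d-2}$. If $\tau=|t-t'|+|y-y'|\in(0,1)$, then (13) and (17) give
$$\|A_t(y)-A_{t'}(y')\|_p\le C_p\big(\varepsilon^\theta+\varepsilon^{-d-2}\tau\big).$$
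With $\varepsilon=\tau^{1/(d+2+\theta)}$, the bound becomes $C_p\tau^{\theta/(d+2+\theta)}$. The exponent is independent of $p$, so Kolmogorov's criterion gives a continuous version of $A$.

**Localisation.** In general, apply the preceding step to $Q1_{|z|\le R}$, $R\in\mathbb N$, to obtain continuous fields $A^R$. This replaces $\Lambda$ by $\Lambda1_{|z|\le R}$, which changes nothing when $|y|<R-R_0$. Thus $\Lambda$ is almost surely integrable in $z$.

Comparing at rational points shows that, almost surely, $A^{R'}=A^R$ on $\{|y|<R-R_0\}$ for all $R'>R$. The fields $A^R$ therefore patch together to a continuous version of (3). Together with (i), this proves (ii). $\square$

**The two constructions of $A$ agree.** Suppose the hypotheses of both (ii) and (iii) hold. On the event $\{|y|+R_0<R\}$, the integral of (16) over $|z|>R$ tends to zero, by boundedness of $Q$ and Gaussian decay. Applying (17) to $Q1_{|z|\le R}$ and letting $R\to\infty$, we see that (3) is the limit in probability of $\int_0^tc^\varepsilon(r,\phi_r(y))\,dr$. By (14), so is the field of Section 3. Both fields are continuous, so they coincide almost surely.

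## 5. The rough equations: proofs of (iii) and (iv)

In the frame moving with $B$, the equations contain no rough integral. The following pathwise lemma brings us back to the original frame.

**Lemma 5.** *Let $F(t,z)=F(0,z)+\int_0^tG(r,z)\,dr$. Assume that $F(0,\cdot)$ is smooth, and that $G$ is measurable in $r$ and smooth in $z$, with each $\nabla_z^nG$, $n\ge0$, bounded on bounded sets. Then, for every lift, the paths $Y_t^{(n)}=\nabla_z^nF(t,B_t)$, $1\le n\le N$, form a controlled path, and*
$$F(t,B_t)=F(0,0)+\int_0^tG(r,B_r)\,dr+\int_0^t\nabla_zF(r,B_r)\,d\mathbf B_r .$$

*Proof.* The tensors $\nabla_z^nF$ are symmetric. So Taylor's formula and (4) give, for $0\le k\le N$ and with $Y_s^{(0)}=F(s,B_s)$,
$$\nabla_z^kF(s,B_t)=\sum_{n=k}^NY_s^{(n)}B_{st}^{(n-k)}+O\big(|t-s|^{(N+1-k)\gamma}\big).$$
Also,
$$Y_t^{(k)}-\nabla_z^kF(s,B_t)=\int_s^t\nabla_z^kG(r,B_t)\,dr=O(|t-s|).$$
For $k\ge1$ we have $(N+1-k)\gamma\le1$, so $Y$ is controlled. For $k=0$, replacing $G(r,B_t)$ by $G(r,B_r)$ gives
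$$F(t,B_t)-F(s,B_s)=\int_s^tG(r,B_r)\,dr+\sum_{n=1}^NY_s^{(n)}B^{(n)}_{st}+O\big(|t-s|^{1+\gamma}+|t-s|^{(N+1)\gamma}\big).$$
Both exponents exceed one. Sum over a partition and let its mesh tend to zero. $\square$

**Proof of (iv).** By (i) and Fubini's theorem, almost surely (1) holds for $|\mu_0|$-almost every $y$. Fix such an $\omega$ and any $\eta\in C_c^\infty$. Put
$$F(t,z)=\int\eta(\phi_t(y)-B_t+z)\,\mu_0(dy),$$
$$G(r,z)=\int b(r,\phi_r(y))\cdot\nabla\eta(\phi_r(y)-B_r+z)\,\mu_0(dy).$$
The ordinary chain rule for the Lipschitz paths $\phi(y)-B$ shows that Lemma 5 applies. Its conclusion is exactly (6). $\square$

**Proof of (iii).** Fix $\omega\in\Omega_0$ and $u_0\in C^1$. Take $A$ from Section 3, define $u$ by (2), and put
$$u_t^\varepsilon=(u_0e^{-A_t^\varepsilon})\circ(\phi_t^\varepsilon)^{-1}.$$
By Step 2, $u^\varepsilon\to u$ locally uniformly on $[0,1]\times\mathbb R^d$.

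The value $u_t^\varepsilon(x)$ is obtained by evaluating the $C^1$ function $(\varepsilon,y,w)\mapsto u_0(y)e^w$ at $\Phi_t^{-1}(\varepsilon,x,0)$. Fix a ball $U$ and $2\le p<\infty$. By (12) and the second part of (11), there is a sequence $\varepsilon_n\to0$ with
$$\sup_n\sup_t\|\nabla u_t^{\varepsilon_n}\|_{L^p(U)}<\infty. \tag{18}$$
Hence $\sup_t\|u_t\|_{W^{1,p}(U)}<\infty$, and $\nabla u_t^{\varepsilon_n}\to\nabla u_t$ weakly in $L^p(U)$ for every $t$.

The maps $\phi^\varepsilon_t-B_t$ form the classical flow of the field $b^\varepsilon(t,\cdot+B_t)$. By the method of characteristics, the locally Lipschitz function $v(t,x)=u_t^\varepsilon(x+B_t)$ satisfies, almost everywhere,
$$\partial_tv+b^\varepsilon(t,x+B_t)\cdot\nabla v+c^\varepsilon(t,x+B_t)\,v=0.$$
Testing against $\zeta\in C_c^\infty$, we find that the identity
$$\langle u_t,\zeta(\cdot-B_t)\rangle=\langle u_0,\zeta\rangle-\int_0^t\big\langle b_r\cdot\nabla u_r+c_ru_r,\ \zeta(\cdot-B_r)\big\rangle\,dr \tag{19}$$
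holds with $(u^\varepsilon,b^\varepsilon,c^\varepsilon)$ in place of $(u,b,c)$.

Choose $U$ to contain the supports of all the functions $\zeta(\cdot-B_r)$. For each $r$, the coefficients $b^\varepsilon$ and $Q_j^\varepsilon$ converge strongly in $L^2(U)$, while $u_r^{\varepsilon_n}$ converges weakly in $W^{1,2}(U)$. So the integrand converges, and by (18) it is uniformly bounded. This proves (19) for $(u,b,c)$, for all $t$ and $\zeta$.

Now take $\zeta=\eta(\cdot+z)$. Then (19) says that Lemma 5 applies to
$$F(t,z)=\langle u_t,\eta(\cdot+z-B_t)\rangle,\qquad G(r,z)=-\langle b_r\cdot\nabla u_r+c_ru_r,\ \eta(\cdot+z-B_r)\rangle .$$
Its conclusion is exactly (5).

Finally, suppose that all $\alpha_j=0$, that $\operatorname{div}b$ is bounded, and that $u_0$ is only bounded and Borel. By Liouville's formula, $(\phi_t^\varepsilon)^{-1}$ pushes Lebesgue measure forward to a measure at most $e^{\|\operatorname{div}b\|_\infty}dx$. Testing against nonnegative functions in $C_c$ and using Fatou's lemma shows that $\phi_t^{-1}$ does too.

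Choose smooth, uniformly bounded $u_0^n\to u_0$ almost everywhere. For every $t$, the corresponding solutions then converge to $u_t$ almost everywhere, with locally uniform bounds. Write (19) for them with the derivative moved onto $b_r\zeta(\cdot-B_r)$, and pass to the limit. Lemma 5 gives (5) as before. $\square$

## References

[AMP] O. Amine, A.-R. Mansouri, F. Proske, *Well-posedness of the deterministic transport equation with singular velocity field perturbed along fractional Brownian paths*, arXiv:2003.06200.

[BLM] O. Butkovsky, K. Lê, T. Matsuda, *Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts*, arXiv:2611.16344.

[BNP] D. Baños, T. Nilssen, F. Proske, *Strong existence and higher order Fréchet differentiability of stochastic flows of fractional Brownian motion driven SDEs with singular drift*, J. Dynam. Differential Equations 32 (2020); arXiv:1511.02717.

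[Ca] R. Catellier, *Rough linear transport equation with an irregular drift*, Stoch. Partial Differ. Equ. Anal. Comput. 4 (2016); arXiv:1501.03000.

[CG] R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016).

[D] A. M. Davie, *Uniqueness of solutions of stochastic differential equations*, Int. Math. Res. Not. (2007).

[GGe] L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.

[GGu] L. Galeati, M. Gubinelli, *Noiseless regularisation by noise*, Rev. Mat. Iberoam. 38 (2022); arXiv:2003.14264.

[L] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

[MNP] S.-E. A. Mohammed, T. Nilssen, F. Proske, *Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation*, Ann. Probab. 43 (2015).

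[MVN] B. Mandelbrot, J. Van Ness, *Fractional Brownian motions, fractional noises and applications*, SIAM Rev. 10 (1968).

[N] T. Nilssen, *Rough linear PDE's with discontinuous coefficients – existence of solutions via regularization by fractional Brownian motion*, arXiv:1509.01154.

[NO] D. Nualart, Y. Ouknine, *Regularization of differential equations by fractional noise*, Stochastic Process. Appl. 102 (2002).

[NT] D. Nualart, S. Tindel, *A construction of the rough path above fractional Brownian motion using Volterra's representation*, Ann. Probab. 39 (2011).

[P] L. D. Pitt, *Local times for Gaussian vector fields*, Indiana Univ. Math. J. 27 (1978).

[R] F. Rezakhanlou, *Regular flows for diffusions with rough drifts*, arXiv:1405.5856.

[T] S. Takenaka, *Integral-geometric construction of self-similar stable processes*, Nagoya Math. J. 123 (1991).
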